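\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
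\numberwithin{equation}{section}

\begin{document}
\title[Finite group actions and Hensel's lemma]{Finite group actions,
rational fixed points and Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite $\ell$-group acting on a variety over a henselian
discretely valued field, Esnault and Nicaise proved congruences
between the numerical Serre invariants of the variety and of its
fixed locus, and deduced the existence of rational fixed points on
affine spaces. We give a simpler proof of their theorem. We compute
the invariants from the points of a possibly singular model modulo a
high power of the uniformizer. The theorem then reduces to Serre's
congruence over the residue field.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group whose order is a power of a prime $\ell$. A
finite $G$-set and its set of fixed points have the same cardinality
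modulo $\ell$. Serre \cite{serre} uses this to find a rational fixed
point for every $G$-action on an affine space over a finite field of
characteristic other than $\ell$, and he asks what happens over other
fields.

Esnault and Nicaise \cite{EN} treat the fraction field $K$ of a
henselian discrete valuation ring $R$ with perfect residue field $k$.
Let $G$ act on a $K$-variety $X$, and suppose that $K$ has
characteristic zero or that $X$ is smooth and proper. Their main
theorem (Theorem \ref{thm-main} below) says that the \emph{rational
volumes} $s(X)$ and $s(X^G)$ agree modulo $\ell$ if $\ell$ is
invertible in $k$, and it gives a parallel statement for finite $k$.
The application to affine spaces is Corollary \ref{cor-main}. For
other classes of fields, see \cite{haution}.

Their proof starts from the motivic Serre invariant, whose
construction uses motivic integration \cite{LS}, weak factorization
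and the smoothening of pairs \cite{nicaise}. Equivariant resolution of
singularities reduces the theorem to smooth and proper varieties. For
these, they build a $G$-model by normalizing a model of $X/G$, and
they run N\'eron's smoothening process equivariantly, so that both
invariants can be read off from one special fiber.

We show in this note that it is unnecessary to improve the model if
one looks beyond its special fiber. Let $\pi$ be a uniformizer and $X$
a smooth variety. For any model $\cA$ of $X$ with a suitable set of
$R$-points, $s(X)$ is the Euler characteristic of the $k$-variety
$\cA(R/\pi^n)$ for large $n$. The model may be singular, and need not
even be flat. Such a model with a $G$-action is easy to write down,
and the formula applies to its fixed scheme as well. Thus
$$s(X)=\chi_c\big(\cA(R/\pi^n)\big)\equiv
\chi_c\big(\cA(R/\pi^n)^G\big)=s(X^G)\mod \ell.$$
The formula comes from Hensel's lemma and from the fact that lifting a
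solution modulo $\pi^m$ to a solution modulo $\pi^{2m}$ is a linear
problem.

The same argument shows that the two numerical invariants in the
theorem are well defined and additive. So the proof uses no motivic
integration, no weak factorization, and no equivariant resolution or
smoothening. It uses ordinary resolution of singularities over $K$,
only in Section \ref{sub-zero}, which is not needed for smooth and
proper $X$. When $k$ is finite, it uses no cohomology.

The closest earlier work besides \cite{EN} is Bultot's thesis
\cite[Ch.~2]{bultot}. He constructs the motivic Serre invariant of an
open variety without weak factorization, by exhausting the variety
with bounded domains, and he deduces the congruence from $G$-stable
exhaustions \cite[2.3.28]{bultot}. His construction assumes resolution
of singularities for schemes over $R$. Section \ref{sub-zero} uses the
same idea of exhaustion, with a pigeonhole argument (Lemma
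\ref{lemm-vanish}) in place of that assumption. Cylinders and
linearization are familiar from the foundations of motivic integration
\cite{DL,sebag,LS}. Lemma \ref{lemm-change} is the part of the change
of variables formula that survives when the dimensions of the fibers
are ignored, which is why it has a short proof.

\section{Preliminaries and notations}

\subsection{Notations}\label{sub-not}
Throughout, $R$ is a henselian discrete valuation ring with
uniformizer $\pi$, fraction field $K$ and perfect residue field $k$.
We put $R_n=R/\pi^n$, and we write $R^{sh}$ for a strict henselization
and $K^{sh}$ for its fraction field. Varieties are reduced, separated
and of finite type over a field. Closures are schematic closures.

\begin{definition}
A \emph{model} is a separated $R$-scheme $\cX$ of finite type whose
generic fiber $\cX_K$ is smooth, possibly empty. We call it a model of
$\cX_K$. It is \emph{full} if $\cX_K$ is proper and $\cX(R)=\cX(K)$.
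\end{definition}

Every smooth and proper $K$-variety $X$ has a \emph{weak N\'eron
model}, that is, a smooth model $\cU$ with $\cU(R^{sh})=X(K^{sh})$
\cite[\S\S\,3.4--3.5]{BLR}. It is full because $K\cap R^{sh}=R$. The
invariants that occur in the theorem are
$$s(X)=\chi_c(\cU_k)\in\Z\quad\text{and, if $|k|=q<\infty$,}\quad
\sharp S(X)=|\cU(k)|\in \Z/(q-1),$$
where $\chi_c$ is the \'etale Euler characteristic with compact
supports. If $K$ has characteristic zero, they are extended to all
$K$-varieties by requiring additivity with respect to partitions into
subvarieties. By resolution of singularities there is at most one such
extension. These definitions are justified in \cite{LS,nicaise}, and
Section \ref{sec-inv} will justify them independently.

Let $\cZ$ be a closed subscheme of a model $\cX$. For $x\in\cX(R)$, we
denote by $\ord_\cZ(x)\in\N\cup\{\infty\}$ the valuation of the
pullback by $x$ of the ideal of $\cZ$. The condition $\ord_\cZ(x)\geq
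a$ says that $x$ reduces to a point of $\cZ(R_a)$, so it also makes
sense for $x\in\cX(R_n)$ when $n\geq a$.

\subsection{Points modulo $\pi^n$}
\emph{From here to the end of Section \ref{sec-G}, $k$ is
algebraically closed or finite, and $\ell$ is a prime invertible in
$k$.} We use one vocabulary for both cases.

If $k$ is algebraically closed, a \emph{space} is a $k$-variety,
identified with its set of $k$-points, and we put $e(B)=\chi_c(B)$ for
a constructible subset $B$. Greenberg's construction
(\cite{greenberg1}, \cite[\S\,9.6]{BLR}) makes $\cX(R_n)$ a space for
each separated $R$-scheme $\cX$ of finite type. It is functorial, it
respects products and open and closed immersions, and the reduction
maps are morphisms. The space $R_n=\A^1(R_n)$ is an affine space in
which the ideals are coordinate subspaces.

If $k$ has $q$ elements, a \emph{space} is a finite set. All subsets
are constructible, all maps are morphisms, and an \emph{affine space}
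is a set whose cardinality is a power of $q$. We put $e(B)=|B|\in
\Z/(q-1)$.

\begin{lemma}\label{lemm-fiber}
Let $f:V\to W$ be a morphism of spaces and $B$ a constructible subset
of $W$. If $f^{-1}(b)$ is an affine space for every $b\in B$, then
$e(f^{-1}(B))=e(B)$.
\end{lemma}
\begin{proof}
For finite $k$ this is clear. Otherwise, we stratify $B$ and take
scheme-theoretic preimages, so that $B=W$ and $f$ is flat of pure
relative dimension $d$. The trace map
$Rf_!\Q_\ell\to\Q_\ell(-d)[-2d]$ \cite[XVIII.2.9]{sga4} is then an
isomorphism, as one sees on the stalks at closed points.
\end{proof}

\begin{lemma}\label{lemm-linear}
Let $\cX$ be a model, $1\leq m\leq n\leq 2m$ and $x\in\cX(R_n)$. Let
$F_j$ be functions on an affine open neighbourhood $\cV$ of $x$, and
let $n_j\leq n$. The points $x'\in\cX(R_n)$ such that
$$x'\equiv x \bmod \pi^m\quad\text{and}\quad F_j(x')\equiv F_j(x)\bmod
\pi^{n_j}\ \text{ for all $j$}$$
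form an affine space.
\end{lemma}
\begin{proof}
Embed $\cV$ in $\A^N_R$ and add its equations to the $F_j$, with
$n_j=n$. Write $x'=x+u$ with $u\in \pi^mR_n^N$. Since $n\leq 2m$, the
difference $F_j(x+u)-F_j(x)$ is linear in $u$. So our set is a
translate of a submodule of $R_n^N$. By the theory of elementary
divisors, a linear automorphism takes this submodule to a product of
ideals.
\end{proof}

The following form of Hensel's lemma is classical; compare
\cite{greenberg2,elkik}.

\begin{lemma}\label{lemm-hensel}
For every model $\cX$ there is an integer $c\geq 0$ such that, for all
$m>c$, each point of $\cX(R_{m+c})$ is congruent modulo $\pi^m$ to a
point of $\cX(R)$.
\end{lemma}
We call $c$ a \emph{Hensel constant} for $\cX$. Any larger integer is
one too, and for smooth $\cX$ one can take $c=0$.
\begin{proof}
We may assume that $\cX\subset\A^N_R$ is defined by an ideal $I$.
Consider all triples $(f,\delta,u)$, where $f=(f_1,\ldots,f_r)$ is a
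tuple in $I$, $\delta$ is an $r\times r$ minor of its Jacobian matrix,
and $u$ is a polynomial with $uI\subset(f)$. By the Jacobian
criterion, the products $u\delta$ have no common zero on $\cX_K$.
Together with $I$, they therefore generate an ideal that contains some
$\pi^c$.

Let $m>c$ and let $x\in R^N$ be a zero of $I$ modulo $\pi^{m+c}$. For
some triple, $u(x)\delta(x)$ divides $\pi^c$. If $J$ is the square
matrix defining $\delta(x)$, then $\pi^cJ^{-1}$ is integral. Put
$x'=x+\pi^mz$, where $z$ involves only the $r$ coordinates of that
minor. By Taylor's formula, $\pi^{-m}J^{-1}f(x')$ is a system of
polynomials in $z$ over $R$, congruent modulo $\pi$ to $z$ plus a
constant. As $R$ is henselian, it has a zero in $R^r$. The resulting
point satisfies $f(x')=0$ and $u(x')\neq 0$, so it lies in $\cX(R)$.
\end{proof}

\subsection{Group actions}\label{sub-group}
Let $G$ be a finite $\ell$-group. If $G$ acts on a separated scheme
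$\cX$ over $R$ or over a field, the fixed scheme $\cX^G$ is the closed
subscheme with $\cX^G(T)=\cX(T)^G$ for all $T$. If $X$ is a smooth
$K$-variety, so is $X^G$ \cite[3.1 and 3.4]{edixhoven}.

A variety with $G$-action can be partitioned into finitely many
$G$-stable affine subvarieties: intersect the translates of a dense
affine open subset, and repeat on the complement. In characteristic
zero the pieces can be taken to be smooth.

\begin{prop}[Serre {\cite[\S\S\,1 and 7.2]{serre}}]\label{prop-serre}
Let $G$ act on a space $V$. If $k$ has $q$ elements, suppose that
$\ell$ divides $q-1$. Then $e(V)\equiv e(V^G)\bmod \ell$.
\end{prop}
\begin{proof}
For finite $k$, count orbits. In the other case, induction using a
central subgroup of order $\ell$ reduces us to $|G|=\ell$. It suffices
to show that $\ell$ divides $\chi_c(Y)$ when $Y$ is affine with a free
action. We can compute $\chi_c$ with coefficients in $\Z/\ell$. The
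regular representation of $G$ over $\Z/\ell$ is unipotent, so the
direct image of $\Z/\ell$ on $Y/G$ is an iterated extension of $\ell$
copies of $\Z/\ell$. Hence $\chi_c(Y)=\ell\,\chi_c(Y/G)$.
\end{proof}

\section{The Serre invariant}\label{sec-inv}
No group appears in this section.

\subsection{Volumes of cylinders}
Let $\cX$ be a model with Hensel constant $c$. For $C\subset\cX(R)$,
we write $C_m$ for the image of $C$ in $\cX(R_m)$. We call $C$ a
\emph{cylinder of level $m$} if it is the preimage of a constructible
subset $B$ of $\cX(R_m)$. It is then a cylinder of every higher level.
If $m>c$, the set $C_m$ is constructible, being the intersection of
$B$ with the image of $\cX(R_{m+c})$.

\begin{lemma}\label{lemm-volume}
Let $C$ and $B$ be as above, with $m>c$. The \emph{volume}
$\mu(C)=e(C_m)$ does not depend on $m$. If $m+c\leq n\leq 2m$ and $A$
is the preimage of $B$ in $\cX(R_n)$, then $\mu(C)=e(A)$.
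\end{lemma}
\begin{proof}
The image of $A$ in $\cX(R_m)$ is $C_m$ by Lemma \ref{lemm-hensel},
and the fibers of $A\to C_m$ are affine spaces by Lemma
\ref{lemm-linear}. So $e(A)=e(C_m)$ by Lemma \ref{lemm-fiber}. For
$n=m+c+1$, this argument also applies at level $m+1$, with the same
set $A$. Hence $e(C_m)=e(C_{m+1})$.
\end{proof}

The volume is additive on finite disjoint unions of cylinders. Taking
$m=n-c$ and $B=\cX(R_m)$, we get
\begin{equation}\label{eq-total}
\mu(\cX(R))=e(\cX(R_n))\qquad\text{for all }n>2c.
\end{equation}

\begin{lemma}\label{lemm-change}
Let $h:\cY\to\cX$ be a morphism of models, and $\cD$ a closed
subscheme of $\cY$ such that $h$ restricts to an immersion on
$\cY\setminus\cD$. Let $C\subset\cY(R)$ be a cylinder on which
$\ord_\cD$ is bounded. If $h(C)$ is a cylinder, then
$\mu(h(C))=\mu(C)$.
\end{lemma}
\begin{proof}
On $\cY\times_R\cY$, let $\cI$ and $\cI'$ be the ideals of the
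diagonal and of $\cY\times_\cX\cY$, and let $\cJ$ be the product of
the ideals of $\cD\times_R\cY$ and $\cY\times_R\cD$. Since $\cI=\cI'$
away from the zeros of $\cJ$, we have $\cJ^b\cI\subset\cI'$ for some
$b$. Choose $a$ such that $\ord_\cD<a$ on $C$, put $d=2ab$, and let
$c$ be a Hensel constant for both models. Take $m$ so large that $C$
and $h(C)$ have level $m-d>\max(a,c)$ and that $n=m+c$ is at most
$2(m-d)$.

Let $V$ be the open subspace of $\cY(R_n)$ where $\ord_\cD<a$, and let
$f:V\to\cX(R_m)$ be induced by $h$. Pulling back the inclusion
$\cJ^b\cI\subset\cI'$ by a pair $(y,y')$ of points of $V$, we find
\begin{equation}\label{eq-lip}
f(y)=f(y')\quad\Longrightarrow\quad y\equiv y' \bmod \pi^{m-d}.
\end{equation}
By Lemma \ref{lemm-linear}, the non-empty fibers of $f$ are therefore
affine spaces. Let $A\subset V$ be the preimage of $C_{m-d}$ in
$\cY(R_n)$. Its image in $\cY(R_m)$ is $C_m$ by Lemma
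\ref{lemm-hensel}, so $f(A)=h(C)_m$. By \eqref{eq-lip}, $A$ is a union
of fibers of $f$. Lemmas \ref{lemm-volume} and \ref{lemm-fiber} give
$\mu(C)=e(A)=e(h(C)_m)=\mu(h(C))$.
\end{proof}

\begin{cor}\label{cor-compare}
Let $\cA$ and $\cX$ be models, with $\cA_K$ open in $\cX_K$. Suppose
that the subset $\cA(R)$ of $\cX(K)$ is a cylinder $C$ in $\cX(R)$.
Then $e(\cA(R_n))=\mu(C)$ for $n\gg0$.
\end{cor}
\begin{proof}
The closure $\cY$ of $\cA_K$ in $\cA\times_R\cX$ is a model of $\cA_K$
with $\cY(R)=C$. Apply Lemma \ref{lemm-change} to both projections,
with $\cD$ the special fiber, and use \eqref{eq-total} for $\cA$.
\end{proof}

\subsection{The case where $X$ is smooth and proper}
\begin{prop}\label{prop-proper}
Let $X$ be a smooth and proper $K$-variety with weak N\'eron model
$\cU$. For every full model $\cA$ of $X$, we have
$$e(\cA(R_n))=e(\cU(k))\qquad\text{for }n\gg0.$$
\end{prop}
\begin{proof}
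The left hand side is $\mu(\cU(R))$ by Corollary \ref{cor-compare}. So
is the right hand side, by \eqref{eq-total} with $c=0$ and $n=1$.
\end{proof}

In particular, $e(\cU(k))$ does not depend on $\cU$. We denote it by
$\sigma(X)$. Thus $\sigma=s$ if $k$ is algebraically closed, and
$\sigma=\sharp S$ if $k$ is finite.

\subsection{The case where $K$ has characteristic zero}\label{sub-zero}
We first show that a thin tube around a smooth subvariety has the same
volume as the subvariety.

\begin{lemma}\label{lemm-tube}
Let $\cZ_i$ be finitely many closed subschemes of a model $\cX$ whose
intersection $\cZ$ is a model, and let $c$ be a Hensel constant for
$\cX$ and $\cZ$. Let $C\subset \cX(R)$ be a cylinder of level $m>c$.
If $m+c\leq n_i\leq 2m-c$ for all $i$, then
$$\mu\big(\{x\in C\mid \ord_{\cZ_i}(x)\geq n_i\text{ for all }i\}\big)
=\mu(C\cap\cZ(R)),$$
where the second volume is taken in $\cZ$.
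\end{lemma}
\begin{proof}
Let $V\subset\cX(R_{2m})$ be the closed subspace defined by the
conditions $\ord_{\cZ_i}\geq n_i$, and $f:V\to\cX(R_m)$ the reduction
map. The cylinder on the left has level $2m-c$, so its volume is
$e(f^{-1}(C_m))$ by Lemma \ref{lemm-volume}. Every point of $V$
reduces to a point of $\cZ(R_{m+c})$, so $f(V)=\cZ(R)_m$ by Lemma
\ref{lemm-hensel}. The non-empty fibers of $f$ are affine spaces by
Lemma \ref{lemm-linear}. Hence $e(f^{-1}(C_m))=e(C_m\cap\cZ(R)_m)$,
which is the right hand side.
\end{proof}

\begin{lemma}\label{lemm-vanish}
Let $\cE_1,\ldots,\cE_r$ be closed subschemes of a model $\cY$ such
that the intersection of every subfamily is a model. For all but
finitely many $\mathbf n\in\N^r$, the cylinder
$$W(\mathbf n)=\{y\in\cY(R)\mid\ord_{\cE_i}(y)=n_i\text{ for all }i\}$$
has volume zero.
\end{lemma}
\begin{proof}
Let $c\geq1$ be a Hensel constant for $\cY$ and all the intersections,
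and suppose that $N=\max n_i$ exceeds $(2r+1)c$. At most $r-1$ of the
$n_i$ are smaller than $N$. So for some $m\in\{N-c,N-2c,\ldots,N-rc\}$,
the interval $[m,m+c)$ contains no $n_i$. We have $m>c$, the set
$I=\{i\mid n_i\geq m\}$ is non-empty, and $m+c\leq n_i<2m-c$ for $i\in
I$. The conditions $\ord_{\cE_i}=n_i$ for $i\notin I$ define a
cylinder $C$ of level $m$. By inclusion and exclusion,
$$\mu(W(\mathbf n))=\sum_{\varepsilon\in\{0,1\}^I}
(-1)^{\sum\varepsilon_i}\,
\mu\big(\{y\in C\mid\ord_{\cE_i}(y)\geq n_i+\varepsilon_i
\text{ for }i\in I\}\big).$$
By Lemma \ref{lemm-tube}, the volumes on the right are all equal, so
the sum vanishes.
\end{proof}

Assume now that $K$ has characteristic zero. We use Hironaka's theorem
\cite{hironaka} in the following form. If $U$ is a smooth dense open
subvariety of a proper variety $X$, there is a projective birational
morphism $Y\to X$ with $Y$ smooth that is an isomorphism over $U$. One
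can require that $Y\setminus U$ be a divisor with strict normal
crossings, or that a given smooth closed subvariety of $U$ have smooth
closure in $Y$.

A \emph{presentation} of a smooth $K$-variety $U$ is a full model
$\cX$ with finitely many closed subschemes $\cD_j$ and an
identification $U=\cX_K\setminus\bigcup_j\cD_j$. Presentations exist,
because $U$ has a smooth compactification.

\begin{prop}\label{prop-open}
Let $(\cX,(\cD_j))$ be a presentation of $U$. The volume of the
cylinder
$$C(\mathbf a)=\{x\in\cX(R)\mid\ord_{\cD_j}(x)\leq a_j
\text{ for all }j\}\subset U(K)$$
is constant once all the $a_j$ are large enough. Its value $\sigma(U)$
depends only on $U$.
\end{prop}
For proper $U$ this is the previous $\sigma(U)$, as one sees from a
presentation with no $\cD_j$.
\begin{proof}
Blow up the $\cD_j$ in the closure of $U$ in $\cX_K$, and resolve.
This gives a smooth compactification $Y$ of $U$ whose boundary
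$\bigcup E_i$ has strict normal crossings, and a morphism
$h:Y\to\cX_K$ that pulls back each $\cD_j$ to a divisor
$\sum_iN_{ij}E_i$. As $h^{-1}(U)=U$, each component $E_i$ occurs in
one of these divisors.

Let $\cY$ be the closure of the graph of $h$ in the product of a full
model of $Y$ with $\cX$. It is a flat full model of $Y$ to which $h$
extends. Blowing up the $h^{-1}(\cD_j)$ and the closures of the $E_i$
does not change $Y$. So we may assume that $h^{-1}(\cD_j)$ is an
effective Cartier divisor on $\cY$, and that $E_i$ extends to an
effective Cartier divisor $\cE_i$. For large $b$, the Cartier divisors
$$\cF_j=h^{-1}(\cD_j)-\sum\nolimits_iN_{ij}\cE_i+b\divi(\pi)$$
are effective, with empty generic fiber. Lemma \ref{lemm-vanish}
applies to the family formed by the $\cE_i$ and the $\cF_j$ together.
The resulting sets $W(\mathbf n)$ partition $U(K)$, and on $U(K)$ we
have
$$\ord_{\cD_j}=\sum\nolimits_iN_{ij}\ord_{\cE_i}+\ord_{\cF_j}-b.$$
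Hence $C(\mathbf a)$ is a finite union of sets $W(\mathbf n)$, and it
contains any given one of them when the $a_j$ are large. Its volume
can be computed in $\cY$, by Lemma \ref{lemm-change} with
$\cD=\divi(\pi)+\sum\cE_i$. For large $a_j$ it therefore equals
$\sum_{\mathbf n}\mu(W(\mathbf n))$, a sum with finitely many non-zero
terms.

Given a second presentation, with model $\cX'$, start from the closure
of $U$ in $\cX_K\times_K\cX'_K$ and carry out the construction for
both presentations at once, including the $\cF_j$ of both in the
family. The two values are then given by the same sum.
\end{proof}

\begin{prop}\label{prop-add}
If $Z$ is a smooth closed subvariety of a smooth $K$-variety $U$, then
$\sigma(U)=\sigma(Z)+\sigma(U\setminus Z)$.
\end{prop}
\begin{proof}
Choose a smooth compactification $X$ of $U$ in which $Z$ has smooth
closure. In a full model $\cX$ of $X$, let $\cD$ and $\cZ$ be the
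closures of $X\setminus U$ and $Z$. Then $(\cX,\cD)$,
$(\cZ,\cD\cap\cZ)$ and $(\cX,(\cD,\cZ))$ are presentations of $U$, $Z$
and $U\setminus Z$. Fix a large $a$, so that $C=\{\ord_\cD\leq a\}$
has volume $\sigma(U)$. For $n\gg a$, the part of $C$ where
$\ord_\cZ<n$ has volume $\sigma(U\setminus Z)$. By Lemma
\ref{lemm-tube} with $m=n-c$, the remaining part has volume
$\mu(C\cap\cZ(R))=\sigma(Z)$.
\end{proof}

For an arbitrary $K$-variety $X$, we put $\sigma(X)=\sum\sigma(X_i)$,
where $(X_i)$ is a finite partition into smooth subvarieties. Any two
such partitions are refined by a third whose pieces are the successive
differences in a chain of closed subsets. By repeated use of
Proposition \ref{prop-add}, all three give the same sum. Thus $\sigma$
is additive, and it is the extension of $s$, respectively $\sharp S$,
described in Section \ref{sub-not}.

\begin{prop}\label{prop-affine}
Let $X$ be a smooth closed subvariety of $\A^N_K$, and let $a$ be
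sufficiently large. If $\cA$ is a model of $X$ with
$\cA(R)=X(K)\cap\pi^{-a}R^N$, then $e(\cA(R_n))=\sigma(X)$ for
$n\gg0$.
\end{prop}
\begin{proof}
Resolve the closure of $X$ in $\Pro^N_K$ without changing $X$, and
choose a projective model $\cX$ of the resolution such that the map to
$\Pro^N_K$ extends to $\cX\to\Pro^N_R$. Let $\cD$ be the preimage of
the hyperplane at infinity. Then $(\cX,\cD)$ is a presentation of $X$
with $C(a)=X(K)\cap\pi^{-a}R^N$. Apply Proposition \ref{prop-open} and
Corollary \ref{cor-compare}.
\end{proof}

\section{$G$-models}\label{sec-G}
Propositions \ref{prop-proper} and \ref{prop-affine} impose a
condition only on the $R$-points of the model. This condition is easy
to meet equivariantly, and it passes to the fixed scheme.

\begin{prop}\label{prop-G}
Let a finite $\ell$-group $G$ act on a smooth $K$-variety $X$. Suppose
that $X$ is proper, or that $X$ is affine and $K$ has characteristic
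zero. Then the action extends to a model $\cA$ of $X$ such that, for
$n\gg0$,
$$\sigma(X)=e\big(\cA(R_n)\big)\quad\text{and}\quad
\sigma(X^G)=e\big(\cA(R_n)^G\big).$$
\end{prop}
\begin{proof}
Whenever the action extends to a model $\cA$, the scheme $\cA^G$ is a
model of $X^G$, with $\cA^G(R)=\cA(R)\cap X^G(K)$ and
$\cA^G(R_n)=\cA(R_n)^G$.

\textit{Case 1: $X$ is proper.} Take a full model $\cX$ of $X$, embed
$X$ in $\prod_{g\in G}\cX$ by $x\mapsto(gx)_g$, and let $\cA$ be the
closure of the image. The action extends to $\cA$ by permutation of
the factors. Both $\cA$ and $\cA^G$ are full, so Proposition
\ref{prop-proper} applies to them.

\textit{Case 2: $X$ is affine.} Choose a $G$-stable set
$\{x_1,\ldots,x_N\}$ of generators of the $K$-algebra
$\mathcal{O}(X)$. It embeds $X$ and $X^G$ in $\A^N_K$. The subring
$R[\pi^ax_1,\ldots,\pi^ax_N]$ of $\mathcal{O}(X)$ is $G$-stable, and
its spectrum $\cA$ satisfies $\cA(R)=X(K)\cap\pi^{-a}R^N$. For large
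$a$, Proposition \ref{prop-affine} applies to $\cA$ and to $\cA^G$.
\end{proof}

\begin{example}
Suppose that $2$ is invertible in $k$, and let $G=\Z/2$ act on
$\cA=\Spec R[t]/(t^2-\pi^2)$ by $t\mapsto-t$. The generic fiber $X$
consists of two points, which are exchanged. The special fiber has a
single point, which is fixed, so it gives the wrong values for
$\sigma(X)=2$ and $\sigma(X^G)=0$. For $n\geq3$, however, $\cA(R_n)$
consists of the two disjoint affine lines $t\equiv\pm\pi\bmod
\pi^{n-1}$, and $G$ exchanges them.
\end{example}

\section{Serre's question}
We now allow any perfect residue field $k$ and any prime $\ell$. The
fixed locus of a singular variety is given its reduced structure. In
\cite{EN} every orbit is required to lie in an affine open subset; we
do not need this condition.

\begin{theorem}[Esnault--Nicaise {\cite[\S\,5.5]{EN}}]\label{thm-main}
Let a finite $\ell$-group $G$ act on a variety $X$ over a henselian
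discretely valued field $K$ with perfect residue field $k$. Suppose
that $K$ has characteristic zero or that $X$ is smooth and proper.
\begin{enumerate}
\item If $\ell$ is invertible in $k$, then
$$s(X)\equiv s(X^G)\mod\ell.$$
If moreover $s(X)$ is prime to $\ell$, then $X^G$ has a
$K^{sh}$-point.
\item If $k$ is finite with $q$ elements, then
$$\sharp S(X)\equiv\sharp S(X^G)\mod\gcd(\ell,q-1).$$
If moreover $\sharp S(X)$ is non-zero modulo $\gcd(\ell,q-1)$, then
$X^G$ has a $K$-point.
\end{enumerate}
\end{theorem}
\begin{proof}
A weak N\'eron model remains one over $R^{sh}$, so $s$ is unchanged by
base change to $K^{sh}$. In (1), we may thus assume that $K=K^{sh}$,
so that $k$ is algebraically closed. Statement (2) is empty unless
$\ell$ divides $q-1$, which we assume. In both cases $\ell$ is
invertible in $k$, and the congruence to be proved is
$\sigma(X)\equiv\sigma(X^G)\bmod\ell$.

In characteristic zero, additivity and the partition in Section
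\ref{sub-group} reduce the congruence to the case where $X$ is smooth
and affine. So we may assume that Proposition \ref{prop-G} applies.
Together with Proposition \ref{prop-serre}, it gives, for $n\gg0$,
$$\sigma(X)=e\big(\cA(R_n)\big)\equiv e\big(\cA(R_n)^G\big)
=\sigma(X^G)\mod\ell.$$

Finally, $\sigma(X^G)$ is by construction a sum of volumes of subsets
of $X^G(K)$. It vanishes if $X^G(K)$ is empty, which proves the
assertions about points.
\end{proof}

\begin{cor}\label{cor-main}
Let $K$ be as in Theorem \ref{thm-main}, of characteristic zero.
Suppose that $k$ is algebraically closed with $\ell$ invertible in
$k$, or that $k$ is finite with $|k|\equiv1\bmod\ell$. Then every
action of a finite $\ell$-group on $\A^d_K$, $d\geq 1$, fixes a
$K$-point.
\end{cor}
\begin{proof}
Since $\Pro^d_R$ is a weak N\'eron model of $\Pro^d_K$, we have
$\sigma(\A^d_K)=\sigma(\Pro^d_K)-\sigma(\Pro^{d-1}_K)=1$. Apply
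Theorem \ref{thm-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{sga4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas
(SGA~4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem{bultot} E.~Bultot, \emph{Motivic integration and logarithmic
geometry}, PhD thesis, KU Leuven, 2015, arXiv:1505.05688.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. 135
(1999), 201--232.

\bibitem{edixhoven} B.~Edixhoven, \emph{N\'eron models and tame
ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem{elkik} R.~Elkik, \emph{Solutions d'\'equations \`a
coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup.
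(4) 6 (1973), 553--603.

\bibitem{EN} H.~Esnault and J.~Nicaise, \emph{Finite group actions,
rational fixed points and weak N\'eron models}, Pure Appl. Math. Q. 7
(2011), 1209--1240, arXiv:1009.1281.

\bibitem{greenberg1} M.~J.~Greenberg, \emph{Schemata over local
rings}, Ann. of Math. (2) 73 (1961), 624--648.

\bibitem{greenberg2} M.~J.~Greenberg, \emph{Rational points in
Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966),
59--64.

\bibitem{haution} O.~Haution, \emph{On rational fixed points of finite
group actions on the affine space}, Trans. Amer. Math. Soc. 369
(2017), 8277--8290.

\bibitem{hironaka} H.~Hironaka, \emph{Resolution of singularities of
an algebraic variety over a field of characteristic zero I, II}, Ann.
of Math. (2) 79 (1964), 109--203 and 205--326.

\bibitem{LS} F.~Loeser and J.~Sebag, \emph{Motivic integration on
smooth rigid varieties and invariants of degenerations}, Duke Math. J.
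119 (2003), 315--344.

\bibitem{nicaise} J.~Nicaise, \emph{A trace formula for varieties over
a discretely valued field}, J. Reine Angew. Math. 650 (2011),
193--238.

\bibitem{sebag} J.~Sebag, \emph{Int\'egration motivique sur les
sch\'emas formels}, Bull. Soc. Math. France 132 (2004), 1--54.

\bibitem{serre} J.-P.~Serre, \emph{How to use finite fields for
problems concerning infinite fields}, Contemp. Math. 487 (2009),
183--193.

\end{thebibliography}
\end{document}
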